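\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathsf F}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\En}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nn}{\mathsf n}
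\newcommand{\detp}{\det\nolimits'}

\begin{document}

\title[Semiclassical limit of Yang-Mills--Higgs matrix models]{The semiclassical large-$N$ limit of\\ Yang-Mills--Higgs matrix models:\\ spheres with fermions, simplices without}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the semiclassical large-$N$ limit of the double-well Spectral Action on gauge matrix spectral triples over a flat four-dimensional fuzzy base. With at least one Dirac fermion, the random matrices become the coordinates of a round sphere. This is $S^3$ for Yang-Mills theory and $S^4$ when an adjoint Higgs field is added. The density of states of the Dirac operator has the corresponding Weyl exponent. Without fermions the limit is the vertex set of a regular simplex. These results come from a proof that the one-loop effective action of the commutator model is exact at strong coupling, for any number $d\geq3$ of matrices and more than $2(d-2)$ fermionic components. With fewer components the matrices of that model stay at their noncommutativity scale. This establishes, away from the critical value, a threshold predicted by Martina and Murali.
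\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Random noncommutative geometry replaces the path integral over metrics by an integral over the Dirac operators of a finite-dimensional spectral triple \cite{Bar15,BG}, weighted by the Spectral Action \cite{CC}. Perez-Sanchez \cite{PS} added gauge and Higgs fields to this setting and identified the resulting multimatrix model with Yang-Mills--Higgs theory on a fuzzy base. He left as an outlook the step that motivates the construction: to reach a smooth space by letting the matrices grow and tuning the couplings.

The evidence for such a limit has been mostly numerical. Barrett and Glaser observed densities of states resembling the power law of a manifold \cite{BG}; see also \cite{BDG}. The analytic theory is most developed for the one-matrix types, both without fermions \cite{KP,DG} and with them \cite{KPV}. The survey \cite{KP25} describes the difficulty of the multimatrix case.

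The same question has a longer history for Yang-Mills matrix integrals. If one expands around commuting matrices with joint eigenvalues $x_i\in\R^d$ and keeps the quadratic terms, one obtains the \emph{one-loop weight}
\begin{equation}\label{oneloop}
\prod_{i\neq j}|x_i-x_j|^{\,b-(d-2)},
\end{equation}
where $2b$ counts real fermionic components \cite{BHN,AIKKT,HNT}. The expansion fails when eigenvalues are close, and at large $N$ this region can dominate \cite{HNT,BHH}. From simulations and perturbation theory, Martina and Murali \cite{MM} recently predicted that \eqref{oneloop} governs the strong coupling limit for $b>d-2$, and that the matrices do not commute for $b<d-2$. The closest rigorous results known to us concern convergence at fixed $N$ \cite{AW}, the commutator model with two matrices \cite{GMS}, and tuples that commute by assumption \cite{McC}.

In this article the matrix size $N$ and the coupling $\beta$ tend to infinity, either one after the other or jointly with $\beta=o(N)$. For the Spectral Action, $\beta$ plays the role of $1/\hbar$. No background and no cutoff are imposed. We prove the following.
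\begin{itemize}\setlength\itemsep{.4em}
\item \emph{One-loop exactness.} For $d\geq 3$, $b>d-2$ and a general confining spectral potential, the gas \eqref{oneloop} gives the free energy and the joint spectrum of the commutator model. For $b<d-2$ the model collapses to its noncommutativity scale (Theorem \ref{thm:YM}).
\item \emph{A smooth limit.} For the action $\beta\Tr(D^2-1)^2$ with at least one Dirac fermion, the Yang-Mills matrix spectral triple converges to a round $S^3$. With an adjoint Higgs field it converges to a round $S^4$, and the limiting density of states is $\frac{54}{125}|\lambda|^3(5-3\lambda^2)_+$ (Theorem \ref{thm:main}).
\item \emph{No smooth limit without fermions.} The same action alone produces a regular simplex with five, respectively six, vertices (Theorem \ref{thm:main}).
\end{itemize}
Convergence refers to the coordinates and their joint distribution (Definition \ref{def:dist}), and hence to the density of states. We do not claim that $D$ converges to the spin Dirac operator of the sphere. Our Higgs field acts by a commutator, whereas that of \cite{PS} acts by an anticommutator in Riemannian signature. Remark \ref{rem:even} gives the reason for this choice.

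The article is organized as follows. Section \ref{sec:ens} defines the ensembles. Section \ref{sec:rep} treats close eigenvalues: we show that a small random displacement of one matrix separates its eigenvalues at almost no cost. Section \ref{sec:loop} combines this with an exact change of variables to bound the matrix integrals from both sides. The main theorems are stated and proven in Section \ref{sec:main}. Sections \ref{sec:concl} and \ref{sec:out} contain the conclusions and the outlook, and three auxiliary lemmata are proven in the appendix.

\section{Gauge matrix spectral triples and their ensembles}\label{sec:ens}

\subsection{Dirac operators}
Let $\HN$ be the space of Hermitian $N\times N$ matrices. We use the normalized traces $\tr=N^{-1}\Tr$ on $M_N(\C)$ and $\tau=N^{-2}\Tr$ on operators acting on $M_N(\C)$. The norms $\|\cdot\|_p$ refer to these traces, and $\|\cdot\|$ is the operator norm. For tuples, $\|\cdot\|_p^p$ is summed and $\|\cdot\|$ is maximized over the components.

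Let $d\geq3$, and let $\Gamma^1,\ldots,\Gamma^d$ be anticommuting Hermitian involutions on $\C^s$. For $Y\in\HN^d$ put
\[
\Delta_\mu=\ad Y_\mu,\qquad D=\sum_\mu\Gamma^\mu\otimes\Delta_\mu,\qquad
\vartheta=\sum_\mu\Delta_\mu^2,\qquad \F=\big([Y_\mu,Y_\nu]\big)_{\mu<\nu}.
\]
We also write $Y=(Y_1,Y')$, and $x=(x^1,x')$ for $x\in\R^d$.

\begin{example}\label{ex:PS}
A flat Riemannian fuzzy geometry has algebra $M_{N_0}(\C)$ and Dirac operator $\sum_{\mu\leq4}\Gamma^\mu\otimes\ad L_\mu$, with $s=4$. (We have made the $\gamma^\mu$ and $L_\mu$ of \cite{PS} Hermitian.) Let $\Gamma^5$ be its chirality. Take its product with a finite geometry $(M_n(\C),M_n(\C),D_F)$, and set $N=N_0n$.
\begin{itemize}
\item If $D_F=0$, this is the Yang-Mills matrix spectral triple of \cite{PS}, and $d=4$.
\item If $D_F=\ad L_5$, the finite geometry has KO-dimension $1$. The product acquires the term $\Gamma^5\otimes\ad L_5$, so $d=5$. Its real structure is the product of the two real structures and $\Gamma^5$. We call $Y_5$ the \emph{adjoint Higgs field}.
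\end{itemize}
In both cases the inner fluctuation by $\sum\Gamma^\mu\otimes A_\mu$ replaces $L_\mu$ by $Y_\mu=L_\mu+A_\mu$, as in \cite[\S4]{PS}. The one-forms are a sub-bimodule of $M_N(\C)\otimes\C^d$, hence of the form $M_N(\C)\otimes V$. A vector $c$ annihilates $V$ exactly when $\sum c_\mu L_\mu$ is scalar. For generic $L$, therefore, every $Y\in\HN^d$ occurs. The action depends on $L$ and $A$ only through $Y$, so we integrate over $Y$.
\end{example}

Define
\[
r^2=\frac{d}{2(d+1)},\qquad R=\sum_\mu Y_\mu^2-r^2,\qquad G_{\mu\nu}=\tr(Y_\mu Y_\nu)-\frac{r^2}{d}\delta_{\mu\nu},\qquad
\Theta_\ep=\det(\vartheta+\ep^2)^{1/2}.
\]
Fermions enter through the weight
\[
\Psi(Y)=\detp(D^2+m^2)^{b/2s},\qquad b\geq0,\quad m\geq 0,
\]
where $\detp$ is taken on spinors with values in the traceless matrices. In Example \ref{ex:PS}, integrating out $n_f$ Dirac fermions \cite{Bar24} gives $b=4n_f$.

\begin{lemma}\label{lem:action}
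For traceless $Y$,
\[
\frac{1}{2sN^2}\Tr(D^2-1)^2=\frac1{2(d+1)}+\|\F\|_2^2+\|R\|_2^2+(\tr R)^2+2\sum_{\mu,\nu}G_{\mu\nu}^2 .
\]
Moreover, $\Psi\leq\ep^{-b}\Theta_\ep^b$ whenever $m\leq\ep$, and $\Theta_\ep\leq(2\|Y\|_2^2+\ep^2)^{N^2/2}$.
\end{lemma}

The proof is in the appendix.

\begin{remark}\label{rem:even}
With an anticommutator Higgs term $\Gamma^5\otimes\{\phi,\cdot\}$, the action $\Tr(D^2-1)^2$ attains the value zero, for instance at $Y=0$, $\phi=\frac12$. At any zero, $\vartheta+\{\phi,\cdot\}^2=1$. Projecting on traceless matrices in both tensor factors gives $\sum Y_\mu\otimes Y_\mu=\phi_0\otimes\phi_0$, where $\phi_0=\phi-\tr\phi$. Hence $Y_\mu=c_\mu\phi_0$ with $|c|=1$, and then $\phi^2=\frac14$. So the classical minima of that model have at most two points.
\end{remark}

\subsection{The two ensembles}
\begin{definition}
Consider the probability measures $Z^{-1}\Psi\ee^{-S}\dd Y$ on traceless tuples.
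\begin{itemize}\setlength\itemsep{.3em}
\item The \emph{spectral ensemble} ($\chi=1$) has
$S=\frac{\beta}{2s}\Tr(D^2-1)^2-\frac{\beta N^2}{2(d+1)}$.
\item The \emph{commutator ensemble} ($\chi=0$) has $S=\beta N^2\|\F\|_2^2+\frac1s\Tr f(D)$. Here $f$ is even and continuous, with $f(x)\geq ax^2-1/a$ for some $a>0$.
\end{itemize}
In both cases we put $e(Y)=\|\F\|_2^2+\chi\|R\|_2^2$.
\end{definition}

After rescaling $D$, the spectral ensemble has the action of \cite{PS} for the polynomial $\frac12(a_2x^2+a_4x^4)$, with $a_2<0<a_4$ and $\beta=a_2^2/4a_4$. All limits are taken along an arbitrary sequence with
\begin{equation}\label{regime}
N\to\infty,\qquad\beta=\beta_N\to\infty,\qquad\beta=o(N),\qquad m=o(\ep),\qquad\text{where }\ep=\beta^{-1/4}.
\end{equation}
Massless fermions are allowed. By a diagonal argument, the results also hold when $N\to\infty$ first and $\beta\to\infty$ afterwards. An event is \emph{overwhelming} if its probability is at least $1-\ee^{-\kappa N^2}$ for some $\kappa>0$ and all large $N$. Constants $C$ never depend on $N$ or $\beta$.

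On each subspace of $\HN^d$ we normalize Lebesgue measure so that the \emph{standard Gaussian} $\exp(-N^2\|\cdot\|_2^2)$ has mass one. Let $\Disc X=\prod_{i<j}(x_i-x_j)^2$ be the discriminant of a matrix with eigenvalues $x_i$. Weyl's formula for a unitarily invariant integrand reads
\[
\int g\dd Y=c_N\int_{\R^N}\Disc(x)\int g(\diag x,Y')\dd Y'\dd x,\qquad c_N=\ee^{O(N^2)}.
\]
We compare partition functions with
\[
Z^0=c_N\,\beta^{-(d-1)N^2/2}.
\]

It is convenient to integrate over the slab $|\tr Y_\mu|\leq N^{-1/2}$, evaluating the integrand on the traceless part. This changes $Z$ by a power of $N$. It does not affect $D$, $\vartheta$ or $\F$. For bounded $\|Y\|_2$, restoring the traces changes $R$ and $G$ by $o(\ep^2)$, which is negligible below.

Two standard facts will be used repeatedly.
\begin{itemize}\setlength\itemsep{.3em}
\item[(A)] A centered Gaussian tuple whose covariance is at most $t^2$ times the standard one has operator norm at most $2t$ with probability $1-o(1)$. This follows from Anderson's inequality \cite{And}. Consequently, in a subspace of dimension $k$, the balls of radius $t$ for $\|\cdot\|$ and for $\|\cdot\|_2$ both have volume $t^k\ee^{O(N^2)}$.
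\item[(S)] A $\|\cdot\|_2$-ball of radius $t$ in $\HN^d$ is covered by $\exp(CN^2t^2/\eta^2)$ operator-norm balls of radius $\eta$. This is the dual Sudakov inequality \cite[\S3.3]{LT}.
\end{itemize}

\subsection{Commutative limits}
\begin{definition}\label{def:dist}
For a probability measure $\rho$ on $\R^d$ let
\[
\dist(Y,\rho)=\inf_X\big(\|Y-X\|_1+\mathrm d_{\mathrm W}(\rho_X,\rho)\big).
\]
Here $X$ runs over commuting Hermitian tuples, $\rho_X$ is the empirical measure of the joint eigenvalues, and $\mathrm d_{\mathrm W}$ is the $1$-Wasserstein distance. We write $Y\to\rho$ if $\dist(Y,\rho)\to0$. For sets, $U_N\to\rho$ means that this holds uniformly on $U_N$. The symbol $\iint$ denotes integration against $\rho(\mathrm dx)\rho(\mathrm dy)$.
\end{definition}

\begin{lemma}\label{lem:calc}
\textup{(a)} Suppose $Y\to\rho$. Then $Y=X+E+E'$, where $X$ commutes, $\rho_X\to\rho$, $\|E\|\to0$ and $\operatorname{rank}E'_\mu=o(N)$. Let $P,P'$ be self-adjoint polynomials in the left and right multiplications by the $Y_\mu$, and let $g,g'$ be bounded and continuous. Then
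\[
\tau\big(g(P)g'(P')\big)\to\iint g(P(x,y))\,g'(P'(x,y)).
\]
Likewise the eigenvalue distribution of $D$ tends to the symmetrized law of $|x-y|$.

\textup{(b)} If $\|Y\|_2\leq K$ and $\|\F\|_2\to0$, then along a subsequence $Y\to\rho$ for some $\rho$ with $\int|x|^2\dd\rho\leq K^2$.
\end{lemma}

This lemma is also proven in the appendix.

\section{Level repulsion at the noncommutativity scale}\label{sec:rep}

In this section $\ep>0$ is arbitrary, and $Y$ satisfies $\|\F\|_2\leq K\ep^2$ with $K\geq1$. We want to replace $\Theta_\ep$ by $\Disc Y_1$. We first compare it with the regularized discriminant
\[
\Disc_\ep X=\det\big((\ad X)^2+\ep^2\big)^{1/2},
\]
and then remove the regularization.

\subsection{Good directions}
For a unit vector $u\in\R^d$, define a probability measure on pairs $(t,\lambda)\in\R\times\R_+$ by
\[
\pi_u(I\times J)=\tau\big(1_I(u\cdot\Delta)\,1_J(\vartheta^{1/2})\big).
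\]
With $\ell(t,\lambda)=\frac12\log\frac{\lambda^2+\ep^2}{t^2+\ep^2}$ one has
\begin{equation}\label{ratio}
\Theta_\ep=\Disc_\ep(u\cdot Y)\exp\Big(N^2\int\ell\dd\pi_u\Big).
\end{equation}

\begin{lemma}\label{lem:dir}
The average of $\int\ell_+^2\dd\pi_u$ over unit vectors $u$ is at most $C_0K$, where $C_0$ depends only on $d$.
\end{lemma}

\begin{proof}
Scale to $\ep=1$. Let $\xi$ be a standard normal vector in $\R^d$, and put $B_v=\E\,\ee^{\ii v\xi\cdot\Delta}$. Gaussian integration by parts and Duhamel's formula give
\[
\E\big[\xi_\mu\ee^{\ii v\xi\cdot\Delta}\big]=\ii v\,\E\int_0^1\ee^{\ii yv\xi\cdot\Delta}\Delta_\mu\ee^{-\ii yv\xi\cdot\Delta}\dd y\;\ee^{\ii v\xi\cdot\Delta}.
\]
Since $\|[\Delta_\mu,\Delta_\nu]\|_2\leq2K$, the conjugated operator differs from $\Delta_\mu$ by at most $CK|v||\xi|$ in $\|\cdot\|_2$. Thus
\[
\Delta_\mu B_v=v^{-1}T_\mu+vT'_\mu,\qquad \|T_\mu\|\leq1,\quad\|T'_\mu\|_2\leq CK.
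\]

Let $P_k$ be the spectral projection of $\vartheta^{1/2}$ for $[2^k,2^{k+1})$. Then $P_k=\sum_\mu(P_k\vartheta^{-1}\Delta_\mu)\Delta_\mu$. Each bracket has norm at most $2^{-k}$ and rank at most that of $P_k$. Together with $\|B_v\|\leq1$ this yields
\[
|\tau(P_kB_v)|\leq\tau(P_k)\min\big(1,d\,2^{-k}/|v|\big)+CK|v|2^{-k}.
\]
Let $g$ be a standard normal variable. As operators, the average over $u$ of $1(|u\cdot\Delta|\leq2^j)$ is at most
\[
C\,\E\exp\big(-\tfrac124^{-j}(\xi\cdot\Delta)^2\big)=C\,\E B_{g/2^j}.
\]
Hence the average of $\pi_u(|t|\leq2^j,\ 2^k\leq\lambda<2^{k+1})$ is at most
\[
C2^{(j-k)/2}\tau(P_k)+CK2^{-j-k}.
\]
If $j\geq0$ is minimal with $|t|\leq2^j$ and $\lambda<2^{k+1}$, then $\ell\leq C(1+(k-j)_+)$. Summing over $0\leq j\leq k$ and using $\sum_k\tau(P_k)\leq1$ proves the claim.
\end{proof}

We call $u$ \emph{good} for $Y$ if $\int\ell_+^2\dd\pi_u\leq2C_0K$. At least half of all directions are good. With $g(t)=\ep^2/(t^2+\ep^2)$, set
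\[
\alpha=\alpha(Y)=\int g(t)\big(1+\log(1+\lambda^2/\ep^2)\big)\dd\pi_{e_1}\geq\frac1N .
\]
This is a weighted fraction of the pairs of eigenvalues of $Y_1$ at distance $O(\ep)$. Note that $\log(1+\lambda^2/\ep^2)=2\ell-\log g$ and $-g\log g\leq\sqrt g$. By Cauchy-Schwarz,
\begin{equation}\label{alpha}
\alpha\leq C_K\Big(\int g\dd\pi_{e_1}\Big)^{1/2}\leq C_K\qquad\text{if $e_1$ is good.}
\end{equation}

\subsection{Removing the regularization}
The next lemma, proven in the appendix, moves a lower bound from the origin to points near $1$.

\begin{lemma}\label{lem:harnack}
Let $P$ be a polynomial with lowest nonzero coefficient $p_0$, and suppose $|P|\leq M$ on the disc $|z|\leq3$. For $0<\eta\leq\frac12$ there is $C_\eta$, independent of $P$, such that
\[
\frac1\eta\int_{1-\eta}^1\log\frac M{|P(z)|}\dd z\leq C_\eta\log\frac M{|p_0|}.
\]
\end{lemma}

Let $H\in\HN$ be Gaussian with density proportional to $\exp(-N^2\nn(H)^2)$, where
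\[
\nn(H)^2=\ep^{-2}\|H\|_2^2+\ep^{-4}\sum_{\nu\geq2}\|[Y_\nu,H]\|_2^2 .
\]
Its law \emph{does not depend on $Y_1$}. Therefore the displacement $Y_1\mapsto Y_1+\theta H$ preserves Lebesgue measure.

\begin{proposition}\label{prop:rep}
Let $0<\theta\leq1$. There is a nondecreasing function $\omega$ with $\omega(0^+)=0$, depending only on $d,K,\theta$, such that for all $N$ larger than an absolute constant
\[
\E\Big[\Disc(Y_1+\theta H)^{d-2};\ \nn(H)\leq3,\ \|H\|\leq3\ep\Big]\geq\big(\ep^{-N}\Disc_\ep Y_1\big)^{d-2}\,\ee^{-N^2\omega(\alpha)}.
\]
\end{proposition}

\begin{proof}
Scale to $\ep=1$ and let $Y_1=\diag(x_1\leq\cdots\leq x_N)$. Pairs $(i,j)$ are ordered.

\emph{Step 1: closing gaps.} Choose a set of gaps $x_{i+1}-x_i$ to be \emph{closed}. Runs of closed gaps divide the indices into blocks. Make the choice that maximizes
\[
N^{-2}\#\{\text{pairs in a common block}\}-(\text{total closed length}).
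\]
Comparison with the empty choice shows that the closed length is at most $1$. Let $b_i$ be the closed length to the left of $x_i$. Put $a_i=x_i-b_i$, $A=\diag(a_i)$ and $B=\diag(b_i)$. Then $\|B\|\leq1$ and $|b_i-b_j|\leq|x_i-x_j|$, so $\nn(B)^2\leq1+K^2$.

Let $I$ be an interval of length $t\geq0$. At most $tN^2$ pairs from different blocks have $a_i,a_j\in I$, since otherwise closing the gaps inside $I$ would improve the choice. In particular the blocks are exactly the eigenspaces of $A$.

Let $\varphi(t)N^2$ be the number of pairs from different blocks with $|a_i-a_j|\leq t$. If $q_k$ is the fraction of the $a_i$ in $[kt,(k+2)t)$, then
\[
\varphi(t)\leq\sum_k\min(q_k^2,2t)\leq\sqrt{2t}\sum_kq_k=2\sqrt{2t}.
\]
Also $\varphi(1)\leq5\alpha$, because $|a_i-a_j|\geq|x_i-x_j|-1$. Taking the geometric mean of the two bounds gives $\int_0^1\varphi(t)\dd t/t\leq C\sqrt\alpha$. Now use
\[
\log\max(|x|-1,1)\geq\tfrac12\log(1+x^2)-C(1+x^2)^{-1/2}
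\]
for $x=x_i-x_j$. The left side vanishes for pairs in a common block. Summing over all pairs, we obtain
\begin{equation}\label{between}
\prod_{a_i\neq a_j}|a_i-a_j|\geq\ee^{-C\sqrt\alpha N^2}\Disc_1Y_1 .
\end{equation}

\emph{Step 2: splitting the blocks.} Consider the polynomial
\[
P(z)=\Disc\big(A+z(B+\theta H)\big).
\]
Let $V_k$, of size $n_k$, be the diagonal blocks of $B+\theta H$. By first-order perturbation theory, the lowest coefficient of $P$ is almost surely
\[
p_0=\prod_{a_i\neq a_j}|a_i-a_j|\ \prod_k\Disc V_k .
\]
We bound the last product by an entropy argument. In this step only, entropy and volume refer to the inner product $\Tr(VV')$.

Let $\Pi$ be the projection on block-diagonal matrices. Since $\Pi\leq2(1+\Delta_1^2)^{-1}$,
\[
\sum_kn_k^2+\Tr\big(\Pi\log(1+\vartheta)\big)\leq2\alpha N^2.
\]
The covariance of the Gaussian vector $V=(V_k)$ is at least $\frac{\theta^2}{2N}\Pi(1+\vartheta)^{-1}\Pi$. For $T>0$, Jensen's inequality gives $\log\det(\Pi T\Pi)\geq\Tr(\Pi\log T)$, with the determinant taken on the range of $\Pi$. Hence the differential entropy of $V$ satisfies
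\[
\mathrm h(V)\geq-\tfrac12\sum_kn_k^2\log N-C_\theta\alpha N^2 .
\]
By Weyl's formula for $n\times n$ matrices,
\[
\int\frac{\ee^{-\Tr V^2}}{\Disc V}\dd V=\frac{(2\pi)^{n(n-1)/2}\pi^{n/2}}{\prod_{j\leq n}j!}\leq(C/n)^{n^2/2}.
\]
Apply Gibbs' inequality to the product of these integrands over the blocks. Since $\E\sum_k\Tr V_k^2\leq3N\leq3\alpha N^2$, we get
\begin{equation}\label{within}
\E\sum_k\log\Disc V_k\geq\tfrac12\sum_kn_k^2\log\frac{n_k}N-C_\theta\alpha N^2\geq-C_\theta(\alpha+\sqrt\alpha)N^2 .
\end{equation}
The last step uses $q^2\log(1/q)\leq q^{3/2}$ for $q=n_k/N$, and Cauchy-Schwarz.

\emph{Step 3: an upper bound in the disc.} For complex $|z|\leq3$ we have $P(z)=\Disc(Y_1+E)$ with $E=(z-1)B+z\theta H$. Up to sign, this is a product of $N^2-N$ eigenvalues of $\Delta_1+\ad E$. Weyl's inequality between eigenvalues and singular values gives
\[
|P(z)|\leq\det\big(1+|\Delta_1+\ad E|^2\big)^{1/2}.
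\]
Put $T=(1+\Delta_1^2)^{1/2}$. The column $\binom{\Delta_1+\ad E}{1}T^{-1}$ is an isometry plus $\binom{\ad E}{0}T^{-1}$. So the product of its singular values is at most $\exp\Tr|(\ad E)T^{-1}|$. Since $\|T^{-1}\|_2^2\leq\alpha$,
\[
|P(z)|\leq M:=\ee^{C(1+\|H\|_2)\sqrt\alpha N^2}\Disc_1Y_1 .
\]

\emph{Step 4: conclusion.} Let $0<\eta\leq\theta/(K+1)$. By \eqref{between}, \eqref{within} and Lemma \ref{lem:harnack}, there is a nonrandom $z\in[1-\eta,1]$ with
\[
\E\log\big(M/|P(z)|\big)\leq\Lambda N^2,\qquad\Lambda=C_{\eta,\theta}(\alpha+\sqrt\alpha).
\]
The logarithm is nonnegative. By Markov's inequality, $P(z)\geq\ee^{-4\Lambda N^2}\Disc_1Y_1$ with probability at least $\frac34$. With probability $1-o(1)$ we also have $\nn(H)\leq1$ and, by (A), $\|H\|\leq2$.

Now $P(z)=\Disc(Y_1+\theta H_z)$, where $H_z=zH-(1-z)B/\theta$. Thus, with probability at least $\frac12$, $H_z$ lies in
\[
\mathcal A=\big\{H':\ \nn(H')\leq3,\ \|H'\|\leq3,\ \Disc(Y_1+\theta H')\geq\ee^{-4\Lambda N^2}\Disc_1Y_1\big\}.
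\]
The relative entropy of the law of $H_z$ with respect to that of $H$ equals
\[
N^2\Big(\tfrac12(z^2-1)-\log z+(1-z)^2\theta^{-2}\nn(B)^2\Big)\leq C_{K,\theta}\eta^2N^2.
\]
The entropy inequality therefore gives $\mathbb P(H\in\mathcal A)\geq\frac14\exp(-2C_{K,\theta}\eta^2N^2)$. After enlarging the constants, the proposition holds with
\[
\omega(\alpha)=\inf_\eta\big[C_{K,\theta}\eta^2+C_{\eta,\theta}(\alpha+\sqrt\alpha)\big].\qedhere
\]
\end{proof}

\section{The one-loop determinant}\label{sec:loop}

\subsection{A uniform bound}
Let $\Phi(Y)=(\ii[Y_1,Y_\nu])_{\nu\geq2}$. If $Y_1=\diag x$, the map from the off-diagonal part of $Y'$ to $\Phi$ has Jacobian $\Disc(x)^{d-1}$. For invariant integrands, Weyl's formula therefore becomes
\begin{equation}\label{nicolai}
\Disc(Y_1)^{d-2}\dd Y=c_N\dd x\dd(\diag Y')\dd\Phi ,
\end{equation}
where $\Phi$ ranges over tuples with zero diagonal. This is an elementary relative of Nicolai's map \cite{Nic}.

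\begin{proposition}\label{prop:unif}
For all large $N$ and all $M\geq\ep>0$,
\[
\int_{\|\F\|_2\leq\ep^2,\ \|Y\|_2\leq M}\Theta_\ep^{d-2}\dd Y\leq\big(C\ep^{2(d-1)}\big)^{N^2}(M/\ep)^{dN}.
\]
Consequently, in the regime \eqref{regime} and for each $\kappa>0$,
\begin{equation}\label{tight}
\int\Theta_\ep^{d-2}\exp\big(-\kappa N^2(\beta\|\F\|_2^2+\|Y\|_2^2)\big)\dd Y\leq C_\kappa^{N^2}Z^0 .
\end{equation}
\end{proposition}

\begin{proof}
Scale to $\ep=1$. By rotation invariance and Lemma \ref{lem:dir}, restricting to tuples for which $e_1$ is good loses at most a factor $2$. For these tuples, \eqref{ratio}, \eqref{alpha} and Proposition \ref{prop:rep} give
\[
\Theta_1^{d-2}\leq C^{N^2}\E\big[\Disc(Y_1+H)^{d-2};\ \nn(H)\leq3\big].
\]
Translate $Y_1$ at fixed $Y'$ and $H$. The integral is then at most $C^{N^2}$ times the integral of $\Disc(Y_1)^{d-2}$ over $\{\|\Phi\|_2\leq4,\ \|Y\|_2\leq M+3\}$. By \eqref{nicolai}, this is at most $C^{N^2}M^{dN}$.

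For \eqref{tight}, split the domain according to the least $j,k\geq0$ with $\|\F\|_2\leq2^j\ep^2$ and $\|Y\|_2\leq2^k$. Apply the first bound with $2^{j/2}\ep$ and $M=2^{j+k}$. Since $\Theta_\ep$ increases with $\ep$, the integral of $\Theta_\ep^{d-2}$ over such a piece is at most $C^{(1+j+k)N^2}Z^0$. The exponential factor makes these terms summable.
\end{proof}

\subsection{The sharp upper bound}
Linearizing $\F$ and $R$ at a commuting tuple gives, for the matrix entry between joint eigenvalues $x$ and $y$, the form
\[
h_{x,y}(A)=|x-y|^2|A|^2-|(x-y)\cdot A|^2+\chi|(x+y)\cdot A|^2,\qquad A\in\{0\}\times\C^{d-1}.
\]
Let $x\neq y$, and assume $|x|=|y|=r$ if $\chi=1$. On all of $\C^d$ this form has kernel $\C(x-y)$. Its other eigenvalues equal $|x-y|^2$, except that one is $4r^2$ when $\chi=1$. Taking the $(1,1)$ cofactor gives
\begin{equation}\label{deth}
(\det h_{x,y})^{1/2}=|x^1-y^1|\,|x-y|^{d-2}\Big(\frac{2r}{|x-y|}\Big)^{\chi}.
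\end{equation}

\begin{proposition}\label{prop:upper}
Let $\rho$ have no atoms, and let it be carried by the sphere $|x|=r$ if $\chi=1$. Let $U_N\to\rho$, with $\|Y\|_2\leq K$ and $\beta e(Y)\leq K^2$ on $U_N$. Then
\[
\limsup\frac1{N^2}\log\frac1{Z^0}\int_{U_N}\Theta_\ep^{d-2}\ee^{-\beta N^2e(Y)}\dd Y\leq\chi\iint\log\frac{|x-y|}{2r},
\]
where the right side is read as $0$ if $\chi=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of a direction.} The quantity
\[
I_u=\iint\log\frac{|x-y|}{|u\cdot(x-y)|}
\]
has finite average over $u$, so it is finite for almost every $u$. It suffices to prove the bound, for each such $u$, for the part of $U_N$ on which $u$ is good. Indeed, with any prescribed error and for large $N$, the bound then holds simultaneously on a set of directions of measure at least $\frac34$. For every $Y$, the good directions in this set have measure at least $\frac14$, and Fubini's theorem applies.

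Rotate so that $u=e_1$. Since $I_u<\infty$, the first marginal of $\rho$ has no atoms. By Lemma \ref{lem:calc}, $\pi_{e_1}$ tends to the law of $(x^1-y^1,|x-y|)$. Goodness makes $\ell_+$ uniformly integrable. Hence, uniformly on the good part of $U_N$,
\begin{equation}\label{goodlim}
\int\ell\dd\pi_{e_1}\leq I_u+o(1),\qquad\alpha=o(1),
\end{equation}
where the second statement uses \eqref{alpha}.

\emph{Step 2: the action in terms of $\Phi$.} Define a linear map on $M_N(\C)^{d-1}$ by
\[
T_Y\Phi=\Big((\Delta_\mu\Phi_\nu-\Delta_\nu\Phi_\mu)_{2\leq\mu<\nu},\ \chi\sum_{\nu\geq2}\{Y_\nu,\Phi_\nu\}\Big).
\]
The Leibniz rule gives $T_Y\Phi(Y)=\ii\Delta_1\big((\F_{\mu\nu})_{2\leq\mu<\nu},\chi R\big)$. For $0<w<1$ put
\[
Q_Y^0=1+T_Y^*(\Delta_1^2+w^2)^{-1}T_Y,\qquad Q_Y=\big((Q_Y^0)^{-1}+w\big)^{-1}.
\]
These operators preserve Hermitian tuples, and $\frac12\leq Q_Y\leq1/w$. The form $q_Y(\Phi)=\langle\Phi,Q_Y\Phi\rangle$ satisfies
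\[
q_Y(\Phi(Y))\leq e(Y).
\]

The map $T_Y$ is linear in $Y'$. Using the resolvent identity for $(\Delta_1+\ii w)^{-1}$, one finds
\begin{equation}\label{compare}
Q_{\hat Y}\leq(1+C\eta/w)\,Q_Y\qquad\text{whenever }\|\hat Y-Y\|\leq\eta\leq w .
\end{equation}
This holds first for $Q^0$, and passes to $Q$ by operator monotonicity of the inverse. A change of $Y$ of rank $o(N)$ changes $Q_Y$ by rank $o(N^2)$. Lemma \ref{lem:calc}(a) and interlacing therefore show that, as $Y\to\rho$,
\[
\frac1{2N^2}\log\det Q_Y\to J_w:=\frac12\iint\log\det Q_w(x,y).
\]
Here $Q_w(x,y)$ is the $(d-1)\times(d-1)$ block of $Q_X$ for a commuting tuple $X$. As $w\downarrow0$ it increases to $h_{x,y}/(x^1-y^1)^2$. So by \eqref{deth},
\begin{equation}\label{Jw}
J_w\uparrow(d-2)I_u-\chi\iint\log\frac{|x-y|}{2r}.
\end{equation}

\emph{Step 3: a Gaussian integral.} Let $U_N'\to\rho$ be unitarily invariant sets on which $\|Y\|_2\leq C$ and $\|\Phi(Y)\|_2\leq C\ep^2$. We claim that
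\begin{equation}\label{gauss}
\int_{U_N'}\Disc(Y_1)^{d-2}\ee^{-\beta N^2q_Y(\Phi(Y))}\dd Y\leq Z^0\ee^{-N^2(J_w-o(1))}.
\end{equation}
Fix $Y_1=\diag x$ and consider the corresponding fibre of $U_N'$. The entries of $Y'$ with $|x_i-x_j|>\ep$ have total $\|\cdot\|_2$-norm at most $C\ep$. There are only $o(N^2)$ other entries, because the first marginal of $\rho$ has no atoms. So for every $t>0$ the fibre is covered by $\ee^{o(N^2)}$ balls of radius $t$ for $\|\cdot\|_2$. Applying (S) and letting $t\to0$, we cover it by $\ee^{o(N^2)}$ operator-norm balls of any given radius $\eta$. The centers may be taken in the fibre, and the count is uniform in $x$.

On the ball around $\hat Y$ we have $q_Y\geq(1-C\eta/w)q_{\hat Y}$ by \eqref{compare}. In the variables \eqref{nicolai}, the $\Phi$-integral is now bounded by a Gaussian one over a subspace of codimension $(d-1)N$. By interlacing it is at most
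\[
\beta^{-(d-1)N^2/2}(\det Q_{\hat Y})^{-1/2}\ee^{(C\eta/w+o(1))N^2}.
\]
The remaining $dN$ variables contribute $\ee^{O(N\log N)}$. Letting $\eta\to0$ proves \eqref{gauss}.

\emph{Step 4: displacement.} Let $Y\in U_N$ and $Y^H=(Y_1+\theta H,Y')$, with $\nn(H)\leq3$ and $\|H\|\leq3\ep$. Then $\|\Phi(Y^H)-\Phi(Y)\|_2\leq3\theta\ep^2$. So all these tuples lie in a sequence of sets as in Step 3. By \eqref{compare} and $Q_Y\leq1/w$,
\[
\beta q_{Y^H}(\Phi(Y^H))\leq\beta e(Y)+C_K\theta/w+o(1).
\]
On the good part of $U_N$, combine this with \eqref{ratio}, \eqref{goodlim} and Proposition \ref{prop:rep}. Then translate $Y_1$ and use \eqref{gauss}. The upper limit in question is at most
\[
(d-2)I_u+C_K\theta/w-J_w .
\]
Let $\theta\to0$, then $w\to0$, and apply \eqref{Jw}.
\end{proof}

\subsection{The lower bound}
Put $c=b-(d-2)$, and let $\sigma$ be the uniform probability measure on the sphere $|x|=r$. The \emph{one-loop energy} is
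\[
\En(\rho)=\begin{cases}\displaystyle\iint\big(f(|x-y|)-c\log|x-y|\big),&\chi=0,\\[8pt]
\displaystyle\log2r-(c+1)\iint\log|x-y|,&\chi=1,\ \rho\text{ carried by }|x|=r.\end{cases}
\]

\begin{proposition}\label{prop:lower}
If $\chi=0$, let $\rho$ be centered, with a bounded density of compact support. If $\chi=1$, let $\rho=\sigma$. Then for every $b\geq0$,
\[
\liminf N^{-2}\log(Z/Z^0)\geq-\En(\rho).
\]
This remains true if the integral is restricted to $\|Y\|\leq\max_{\operatorname{supp}\rho}|x|+\frac12$.
\end{proposition}

\begin{proof}
We may take $m=0$. The first marginal of $\rho$ has a bounded density. Sampling independently from $\rho$ and recentering, we find points $x_1,\ldots,x_N$ with the following properties:
\begin{itemize}
\item they sum to zero, lie within $O(N^{-1/2})$ of $\operatorname{supp}\rho$, and satisfy $|x_i^1-x_j^1|\geq N^{-3}$;
\item their empirical measure tends to $\rho$, and its second moments converge at rate $O(N^{-1/2})$;
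\item the averages over $i\neq j$ of $\log|x_i-x_j|$ and $\log|x_i^1-x_j^1|$ tend to the corresponding integrals.
\end{itemize}
Let $X$ be any diagonal tuple with entries within $N^{-4}$ of these points. The set of such $X$ has volume $\ee^{-O(N\log N)}$.

Let $A$ have zero diagonal and $A_1=0$, and give it the Gaussian weight
\begin{equation}\label{trial}
\exp\Big(-\beta N\sum_{i\neq j}\big(h_{x_i,x_j}(A_{ij})+w|A_{ij}|^2\big)\Big),\qquad w>0.
\end{equation}
By (A), restricting to $\|A\|\leq2\ep^2/\sqrt w$ keeps at least half of the mass. Let $W$ be the Hermitian tuple whose only entries on or above the diagonal are $W_{i,i+1}=(e_2+\ii e_3)/N\in\C^d$. Set
\[
Y(z)=X+zW+z^3A,\qquad P(z)=\detp D(Y(z)).
\]
The term $W$ lifts the diagonal fermion zero modes along a tree, in the spirit of \cite{AIKKT}.

At $z=0$ the operator $D$ vanishes on diagonal matrices and acts on the $(i,j)$ entry by $\Gamma\cdot(X_{ii}-X_{jj})$. A direct computation shows that its Schur complement on the traceless diagonal matrices is $z^2\nabla^*\diag(K_i)\nabla+O(z^3)$. Here $(\nabla\psi)_i=\psi_{i+1}-\psi_i$, so that $\det\nabla^*\nabla=N^s$ on spinors, and
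\[
K_i=\pm\frac{4\ii}{N^2|v|^2}\,\Gamma^2\Gamma^3\sum_{\mu\neq2,3}v^\mu\Gamma^\mu,\qquad v=X_{ii}-X_{i+1,i+1}.
\]
Since $|v^1|\geq\frac12N^{-3}$, the lowest coefficient of $P$ satisfies
\[
|p_0|^{1/s}\geq\ee^{-O(N\log N)}\prod_{i\neq j}|x_i-x_j|=\ee^{N^2(\Sigma-o(1))},\qquad\Sigma=\iint\log|x-y|.
\]
For complex $|z|\leq3$ we have $\|Y(z)-X\|=o(1)$. The singular values of $D$ therefore move by $o(1)$, so $|P(z)|^{1/s}\leq\ee^{N^2(\Sigma+o(1))}$. Lemma \ref{lem:harnack} and Jensen's inequality give, uniformly in $X$ and $A$,
\[
\frac1\eta\int_{1-\eta}^1\Psi(Y(z))\dd z\geq\ee^{bN^2(\Sigma-o(1))}.
\]

For these real $z$, the matrices $\F$ and $\chi R$ differ by $o(\ep^2)$ from their terms linear in $A$, and $\chi\tr R$ and $\chi G$ are $o(\ep^2)$. Here we use $N^{-1/2}=o(\ep^2)$. Hence $\ee^{-S}$ is at least \eqref{trial} times $\ee^{-o(N^2)}$, with a further factor $\exp(-N^2\iint f(|x-y|))$ if $\chi=0$. The map $A\mapsto zW+z^3A$ has Jacobian at least $(1-\eta)^{3dN^2}$.

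Insert these tuples in Weyl's formula and average over $z$. The lower limit is at least
\[
b\Sigma+\iint\Big(\log|x^1-y^1|-\tfrac12\log\det(h_{x,y}+w)-(1-\chi)f(|x-y|)\Big)+3d\log(1-\eta).
\]
Let $\eta,w\to0$ and use \eqref{deth}.
\end{proof}

\section{The Spectral Action in the limit: emergence of a manifold}\label{sec:main}

We first treat the commutator ensemble. Recall that $c=b-(d-2)$.

\begin{thm}\label{thm:YM}
Consider the commutator ensemble with $d\geq3$ in the regime \eqref{regime}.
\begin{enumerate}
\item[(i)] If $b>d-2$, then $N^{-2}\log(Z/Z^0)\to-\min\En$, the minimum being over centered probability measures. There is $K$ such that, for every $\gamma>0$, with overwhelming probability $\|\F\|_2\leq K\beta^{-1/2}$ and $\dist(Y,\rho)<\gamma$ for some minimizer $\rho$.
\item[(ii)] If $0\leq b<d-2$, there is $K$ such that, with overwhelming probability,
\[
\tau\log(1+\beta^{1/2}\vartheta)\leq K\qquad\text{and}\qquad K^{-1}\leq\beta^{1/2}\|\F\|_2\leq K.
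\]
\end{enumerate}
\end{thm}

In case (ii) the tuple $\beta^{1/4}Y$ has extent of order one in logarithmic mean, and its commutators are also of order one.

\begin{proof}
(i) \emph{Lower bound.} The functional $\En$ is lower semicontinuous, and its sublevel sets have bounded second moments. So a minimizer exists. Condition it on a large ball, convolve with the uniform measure on a small ball, and recenter. By dominated convergence this changes $\En$ arbitrarily little; for the convolution one uses that the smoothed kernel $\log_+(1/|x|)$ is at most $\log_+(1/|x|)+C$. Proposition \ref{prop:lower} then gives $\liminf N^{-2}\log(Z/Z^0)\geq-\min\En$.

\emph{Tightness.} For some $\kappa>0$ we have $S\geq N^2\big(2\kappa(\beta e+\|Y\|_2^2)-C\big)$. By Lemma \ref{lem:action},
\[
\Psi\leq\ep^{-b}\Theta_\ep^{d-2}\Theta_\ep^c,\qquad\Theta_\ep^c\leq C^{N^2}\ee^{\kappa N^2\|Y\|_2^2/2}.
\]
So by \eqref{tight}, the complement of $\mathcal B_N=\{\beta e+\|Y\|_2^2\leq K^2\}$ contributes at most $C^{N^2}\ee^{-\kappa K^2N^2}Z^0$. For large $K$ this is exponentially smaller than $Z$.

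\emph{Local upper bound.} Let $U_N\subset\mathcal B_N$ with $U_N\to\rho$. Lemma \ref{lem:calc} and $\tau\vartheta\leq2K^2$ give, uniformly on $U_N$,
\[
\limsup\frac{\log\Theta_\ep}{N^2}\leq\iint\log|x-y|,\qquad\liminf\frac{\Tr f(D)}{sN^2}\geq\iint f(|x-y|).
\]
It follows that
\begin{equation}\label{local}
\limsup\frac1{N^2}\log\frac1{Z^0}\int_{U_N}\Psi\ee^{-S}\dd Y\leq-\En(\rho).
\end{equation}
If $\rho$ has no atoms, this comes from Proposition \ref{prop:upper}. If it has an atom, then $\iint\log|x-y|=-\infty$, and \eqref{local} comes from \eqref{tight} and $c>0$.

\emph{From local to global.} By a diagonal argument, \eqref{local} holds up to any prescribed error on a fixed ball $\{Y\in\mathcal B_N:\dist(Y,\rho)<\gamma_\rho\}$. By Lemma \ref{lem:calc}(b), the limit points of any sequence of subsets of $\mathcal B_N$ form a compact set of centered measures. Finitely many such balls around limit points therefore cover these subsets for large $N$. Applied to $\mathcal B_N$, this gives the upper bound on $Z$. Applied to the tuples at distance at least $\gamma$ from all minimizers, whose limit points have $\En>\min\En$, it gives the concentration.

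(ii) We first show that
\begin{equation}\label{sublower}
Z\geq C^{-N^2}\ep^{(d+b)N^2}.
\end{equation}
Let $a_N=\int_{\|Y\|\leq1}|\detp D|^{b/s}\dd Y$, the integral being over traceless tuples. Proposition \ref{prop:lower}, for a measure supported in $|x|\leq\frac12$, gives $a_N\geq(C\beta_N^{(d-1)/2})^{-N^2}$ for large $N$. But $a_N$ does not depend on $\beta_N$, which may diverge arbitrarily slowly. Hence $a_N\geq C^{-N^2}$. Since $S\leq CN^2$ on $\{\|Y\|\leq\ep\}$, scaling gives \eqref{sublower}.

Next put $\xi=\tau\log(1+\vartheta/\ep^2)\geq0$. Since $c<0$, Lemma \ref{lem:action} says that
\[
\Psi\,\ee^{|c|N^2\xi/2}\leq\ep^{cN^2-b}\Theta_\ep^{d-2}.
\]
As $c+2(d-1)=d+b$, the bounds \eqref{tight} and \eqref{sublower} yield
\[
\E\exp\big(N^2(|c|\xi/2+\kappa\beta\|\F\|_2^2)\big)\leq C^{N^2}.
\]
This proves both upper bounds. Finally fix $t>0$, and use Lemma \ref{lem:action} and \eqref{tight} with $t\ep$ in place of $\ep$. For large $N$ the set $\{\|\F\|_2\leq t^2\ep^2\}$ contributes at most $C^{N^2}(t\ep)^{(d+b)N^2}$, with $C$ independent of $t$. For small $t$ this is exponentially smaller than \eqref{sublower}.
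\end{proof}

For the mass term $f(x)=x^2/2$ the minimizer is unique and known \cite{CSW22,CSW23}; see also \cite{McC}. If $d\geq4$, it is uniform on the sphere of radius $\sqrt{c/2}$. If $d=3$, its density is proportional to $(2c/3-|x|^2)^{-1/2}$ on the ball where this is defined.

We now give the main statement.

\begin{thm}\label{thm:main}
Consider the spectral ensemble in the regime \eqref{regime}, and let $\gamma>0$.
\begin{enumerate}
\item[(i)] If $d\geq3$ and $b>d-2$, then $N^{-2}\log(Z/Z^0)\to-\En(\sigma)$, and $\dist(Y,\sigma)<\gamma$ with overwhelming probability. The eigenvalue distribution of $D$ converges in probability to the measure with density proportional to
\[
|\lambda|^{d-2}(4r^2-\lambda^2)^{(d-3)/2},\qquad|\lambda|<2r.
\]
\item[(ii)] If $d\geq4$ and $b=0$, then with overwhelming probability $Y$ is within distance $\gamma$ of the uniform measure on the vertices of some centered regular simplex with unit edges. The eigenvalue distribution of $D$ converges in probability to
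\[
\frac1{d+1}\delta_0+\frac d{2(d+1)}(\delta_{-1}+\delta_1).
\]
\end{enumerate}
\end{thm}

\begin{proof}[Proof of \textup{(i)}]
The logarithmic energy is strictly convex on compactly supported probability measures of finite energy. By rotation invariance, $\sigma$ is therefore the unique minimizer of $\En$. Proposition \ref{prop:lower} gives the lower bound on $Z$.

By Lemma \ref{lem:action}, $S\geq\beta N^2e$, and $e\geq(\|Y\|_2^2-r^2)^2$. So the tightness argument of Theorem \ref{thm:YM}(i) applies. On $\mathcal B_N$ we have $\|R\|_2\to0$, so every limit point is carried by the sphere. The local and global upper bounds then follow as before, now with $\chi=1$ in Proposition \ref{prop:upper}.

The angle $\phi$ between two independent uniform points has density proportional to $\sin^{d-2}\phi$, and their distance is $2r\sin(\phi/2)$. With Lemma \ref{lem:calc}(a) this gives the density of states.
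\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Write $p=1/(d+1)$ and $a(\rho)=\sum_x\rho(\{x\})^2$.

\emph{Step 1: the simplex gives a lower bound.} We claim that
\begin{equation}\label{simplexlower}
Z\geq\ep^{(2(d-1)-(d-3)p+o(1))N^2}.
\end{equation}
Let $v_0,\ldots,v_d$ be the vertices of a regular simplex inscribed in $|x|=r$. Its edges have length $1$. Rotate it so that the $v_k^1$ are distinct and all $v_k'\neq0$. Divide the indices into $d+1$ blocks of size $pN+O(1)$, and write the $k$-th diagonal block of $Y$ as $v_k+B_k$.

Let $Y_1$ be diagonal, with the entries of $B_{k,1}$ within $N^{-3}$ of equally spaced points from $-\ep$ to $\ep$. Then $\Disc Y_1\geq C^{-N^2}\ep^{pN^2}$. Let the other components of $B_k$ be
\[
B_k'=-v_k^1|v_k'|^{-2}v_k'\,B_{k,1}+E_k .
\]
Here $E_k$ is traceless. It has operator norm at most $\ep^2$ in the direction $v_k'$, and at most $\ep$ in the $d-2$ orthogonal directions. Let the off-block part of $Y'$ have operator norm at most $\ep^2$.

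Then $B_k=O(\ep)$ and $v_k\cdot B_k=O(\ep^2)$. Hence $\F$, $R$ and $G$ are $O(\ep^2)$, and $S\leq CN^2$. By Weyl's formula and (A), these tuples have volume $\ep^{(\zeta+o(1))N^2}$ or more, where
\[
\zeta=p+dp+2(d-1)(1-p)=2(d-1)-(d-3)p.
\]
This proves \eqref{simplexlower}.

\emph{Step 2: the possible limits.} Since $\int\ee^{-S/2}\dd Y\leq C^{N^2}$, Step 1 shows that $S\leq KN^2\log\beta$ with overwhelming probability, for large $K$. On this event $e\leq\delta^4$ and $|G_{\mu\nu}|\leq\delta^2$, for some $\delta=\ep^{1+o(1)}$. The norms $\|Y_\mu\|_4$ are bounded, so second moments pass to the limit. Thus every limit point $\rho$ is centered, is carried by the sphere, and has covariance $r^2/d$ times the identity.

As in the Delsarte-Goethals-Seidel bound \cite{DGS},
\[
d+1=\iint\big(1+d\,r^{-2}x\cdot y\big)^2\geq(d+1)^2a(\rho).
\]
So $a(\rho)\leq p$. Equality forces $x\cdot y=-r^2/d$ for all distinct points of the support. The support then consists of vertices of a regular simplex. Since $\rho$ is centered, it is uniform on all of them.

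\emph{Step 3: a local upper bound.} Let $U_N\to\rho$ be subsets of the event of Step 2. We claim that
\begin{equation}\label{simplexupper}
\operatorname{Vol}U_N\leq\delta^{(2(d-1)-(d-3)a(\rho)-o(1))N^2}.
\end{equation}
After a generic rotation, $\rho\otimes\rho$-almost surely $x^1\neq0$, and $x'=y'$ only if $x=y$. Lemma \ref{lem:calc} then gives $\Theta_\delta(Y')\geq\delta^{(a(\rho)+o(1))N^2}$ for the $(d-1)$-tuple $Y'$. By Proposition \ref{prop:unif} in dimension $d-1\geq3$, the possible $Y'$ fill a volume at most
\[
\delta^{(2(d-2)-(d-3)a(\rho)-o(1))N^2}.
\]
It remains to show that, for fixed $Y'$, the possible $Y_1$ fill a volume at most $\delta^{(2-o(1))N^2}$.

By (S), this fibre is covered by $C_w^{N^2}$ operator-norm balls of radius $w/4$, with centers $\hat X$ in the fibre. Let $X,\tilde X$ be points of the fibre in one such ball. Put $V=X-\tilde X$ and $TV=(\{\hat X,V\},([Y_\nu,V])_{\nu\geq2})$. Since $X^2-\tilde X^2=XV+V\tilde X$ and $e\leq\delta^4$,
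\[
\|TV\|_2\leq C\delta^2+\tfrac w2\|V\|_2 .
\]
The eigenvalue distribution of $T^*T$ tends to the law of $(x^1+y^1)^2+|x'-y'|^2$, which has no atom at $0$. So the spectral projection $\Pi$ of $T^*T$ for $[0,w^2]$ has rank at most $\eta N^2$, where $\eta\to0$ as $w\to0$. From $w\|(1-\Pi)V\|_2\leq\|TV\|_2$ we get
\[
\|V\|_2\leq2\|\Pi V\|_2+C\delta^2/w.
\]
The slices with fixed $\Pi X$ thus have diameter at most $C\delta^2/w$. By Fubini's theorem, the fibre has volume at most $C_w^{N^2}\delta^{2(1-\eta)N^2}$. Letting $w\to0$ proves \eqref{simplexupper}.

\emph{Step 4.} Consider the tuples in the event of Step 2 that are at distance at least $\gamma$ from all the simplices. Their limit points have $a(\rho)<p$. Since $d>3$, the covering argument of Theorem \ref{thm:YM}(i), with \eqref{simplexlower} and \eqref{simplexupper}, bounds their probability by $\beta^{-\kappa N^2}$ for some $\kappa>0$. The density of states follows from Lemma \ref{lem:calc}(a).
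\end{proof}

For the spectral triples of Example \ref{ex:PS} one has $b=4n_f$ and $d-2\leq3$. Theorem \ref{thm:main} therefore covers every number $n_f$ of Dirac fermions; see Table \ref{tab}. With fermions, the fraction of eigenvalues of $D$ in $[-\lambda,\lambda]$ is asymptotic to a multiple of $\lambda^{d-1}$ for small $\lambda$. This is the Weyl exponent of the limiting manifold, the signature sought in \cite{BG,BDG}.

\begin{table}[h]
\begin{tabular}{llll}
\toprule
Fields & Fermions & Limiting space & Density of states\\
\midrule
Yang-Mills & $n_f=0$ & $5$ points & $\frac15\delta_0+\frac25(\delta_{-1}+\delta_1)$\\[3pt]
Yang-Mills & $n_f\geq1$ & $S^3$, $r^2=\frac25$ & $\propto\lambda^2(8-5\lambda^2)_+^{1/2}$\\[3pt]
with adjoint Higgs & $n_f=0$ & $6$ points & $\frac16\delta_0+\frac5{12}(\delta_{-1}+\delta_1)$\\[3pt]
with adjoint Higgs & $n_f\geq1$ & $S^4$, $r^2=\frac5{12}$ & $\frac{54}{125}|\lambda|^3(5-3\lambda^2)_+$\\
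\bottomrule
\end{tabular}
\medskip
\caption{Limits of the double-well Spectral Action over a flat four-dimensional fuzzy base.}\label{tab}
\end{table}

\section{Conclusions}\label{sec:concl}

The classical double-well action does not select a space. By Lemma \ref{lem:action}, every centered measure on the sphere with isotropic covariance is asymptotically a minimum. This degeneracy is also known for the corresponding particle energy \cite{DLM}. The selection is made by quantum fluctuations. The bosonic ones attract the eigenvalues and choose the most concentrated minimum, which is the simplex. A single Dirac fermion reverses the sign of the interaction and chooses the round sphere. So the path integral over gauge matrix spectral triples can produce a closed smooth four-manifold, with its volume measure and its Weyl exponent, although no manifold enters its definition.

\section{Outlook}\label{sec:out}

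Several questions remain open.
\begin{itemize}\setlength\itemsep{.3em}
\item At the supersymmetric value $b=d-2$ of the commutator ensemble, our bounds give $\log(Z/Z^0)=O(N^2)$. They do not decide the commutativity observed there in \cite{MM}.
\item For the spectral ensemble, the form of $\En$ suggests that the transition lies at $b=d-3$. We have not treated $0<b\leq d-2$, which includes a single Majorana fermion in $d=4$.
\item At leading order $D$ becomes multiplication by $\Gamma\cdot(x-y)$ on two copies of the sphere. Whether a differential operator appears among its lowest $o(N^2)$ modes is a finer question. Fixed values of $\beta$ and the curved fuzzy bases of \cite{PS} are also not covered.
\end{itemize}

\appendix
\section{Proofs of the auxiliary lemmata}

\begin{proof}[Proof of Lemma \ref{lem:action}]
One has $D^2=1\otimes\vartheta+\sum_{\mu<\nu}\Gamma^\mu\Gamma^\nu\otimes\ad\F_{\mu\nu}$; cf.\ \cite[\S4]{PS}. Products of two or four distinct gamma matrices are traceless, and $\|\ad\F_{\mu\nu}\|_2^2=2\|\F_{\mu\nu}\|_2^2$. Hence
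\[
(sN^2)^{-1}\Tr(D^2-1)^2=\tau(\vartheta-1)^2+2\|\F\|_2^2.
\]
In terms of left and right multiplications,
\[
\vartheta-1=R\otimes1+1\otimes R-\tfrac1{d+1}-2\sum_\mu Y_\mu\otimes Y_\mu .
\]
Since $\tr Y_\mu=0$, the last sum is orthogonal to the other terms. Using $\sum_\mu G_{\mu\mu}=\tr R$, the terms linear in $\tr R$ cancel, and
\[
\tau(\vartheta-1)^2=\tfrac1{d+1}+2\|R\|_2^2+2(\tr R)^2+4\sum_{\mu,\nu}G_{\mu\nu}^2.
\]
This is the first claim. Concavity of $\log\det$ at $1\otimes(\vartheta+\ep^2)$ gives $\det(D^2+\ep^2)\leq\Theta_\ep^{2s}$, because the linear term has zero spinor trace. Scalar matrices contribute $\ep^{2s}$ to the left side, which gives the bound on $\Psi$. The bound on $\Theta_\ep$ is Jensen's inequality with $\tau\vartheta\leq2\|Y\|_2^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:calc}]
(a) Suppose $\|Y-X\|_1\leq\eta^2$. Cutting the spectrum of $Y_\mu-X_\mu$ at $\pm\eta$ gives a part of norm at most $\eta$ and a part of rank at most $\eta N$. This proves the decomposition.

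Given $\gamma>0$, a further change of rank at most $\gamma N$ makes $X$ bounded. Then $P(Y)-P(X)$ is the sum of an operator of norm $o(1)$ and an operator of rank $O(\gamma N^2)$. So the resolvents differ by $O(\sqrt\gamma)+o(1)$ in $\|\cdot\|_2$. By the Stone-Weierstrass theorem, the claim holds for $g,g'$ vanishing at infinity. Both sides are integrals against probability measures on $\R^2$, so it extends to bounded continuous functions. The same argument applies to $D$, and $\Gamma\cdot(x-y)$ has eigenvalues $\pm|x-y|$ with equal multiplicities.

(b) Let $\varphi_M$ be the nearest-point map of $\R$ onto $[-M,M]$. It is $1$-Lipschitz, so applying it to each $Y_\mu$ does not increase $\|\F\|_2$. Also $\|Y-\varphi_M(Y)\|_1\leq K^2/M$. A Hermitian tuple that is bounded in operator norm and has $\|\F\|_2\to0$ is at $\|\cdot\|_2$-distance $o(1)$ from a commuting Hermitian tuple, uniformly in $N$ \cite{Gle,FK}. Letting $M\to\infty$ slowly, we find commuting $X$ with $\|Y-X\|_1\to0$ and $\|X\|_2\leq K+o(1)$. The measures $\rho_X$ are then relatively compact for $\mathrm d_{\mathrm W}$.
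\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:harnack}]
Let $\mathcal G$ be the Green function of the disc $|z|<3$. Then
\[
\log(M/|P|)=v+\sum_k\mathcal G(\cdot,z_k),
\]
where $v\geq0$ is harmonic and the $z_k$ are the zeros of $P$ in the disc. If $P$ vanishes to order $j$ at $0$, letting $z\to0$ gives
\[
\log(M/|p_0|)=v(0)+j\log3+\sum_{z_k\neq0}\mathcal G(0,z_k).
\]
By Harnack's inequality, $v$ and the terms with $|z_k|>2$ are bounded on $[0,1]$ by three times their values at $0$. A term with $|z_k|\leq2$ has mean at most $C_\eta$ on $[1-\eta,1]$, and it contributes at least $\log\frac32$ to the last display. Summing proves the lemma.
\end{proof}

\end{document}
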